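\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{;}{a}{}{,}

\newtheorem{df}{Definition}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[df]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Spectral measures of factors of i.i.d.: a short proof]{A short proof of the characterization of spectral measures of factor of i.i.d.\ processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Backhausz and Vir\'ag: on an infinite vertex-transitive graph, the spectral measures of factor of i.i.d.\ processes, and those of their $\bar d_2$-limits, are exactly the finite measures that have a density with respect to the spectral measure of the graph. Absolute continuity comes from two inequalities between measures, both instances of $2st\leq s^2+t^2$. The original definition of the spectral measure of a process tacitly requires unimodularity. We show that the statement can fail without it, and that with suitable edge weights the same proof covers every vertex-transitive graph.
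\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

We study the spectral measures of random processes that are computed from independent labels on the vertices of a graph. These measures were characterized by \citet{BV}. The purpose of this note is to derive their characterization from two elementary estimates.

\subsection{Factor of i.i.d.\ processes}
Let $G$ be a vertex-transitive graph of finite degree $d$, with countably infinite vertex set $V$ and root $o$. A {\it process} is a family $X=(X_v)_{v\in V}$ of real random variables, always with mean $0$ and finite variance. A process, or a pair of processes, is {\it invariant} if $\Aut(G)$ preserves its joint law. The basic example is the process $Z$ of independent standard normal labels. A {\it factor of i.i.d.} is a measurable function of $Z$ that commutes with $\Aut(G)$, and it is {\it linear} if each $X_v$ is a linear combination, possibly infinite, of the labels. Details are in Subsection \ref{sub:fiid}; for background see \citet{HV} and \citet{L}.

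\subsection{Spectral measures and the $\bar d_2$-distance}
For an invariant pair $(X,Y)$ put
\[\langle X,Y\rangle=\E(X_oY_o),\qquad \|X\|^2=\E(X_o^2),\qquad (AX)_v=\sum_{u\sim v}X_u.\]
The {\it spectral measure $\nu$ of the graph} is the measure on $[-d,d]$ whose $k$th moment counts the closed walks of length $k$ from $o$. The {\it spectral measure $\mu_X$ of an invariant process} is the measure on $[-d,d]$ with
\begin{equation}\label{eq:mom}
\langle A^kX,X\rangle=\int t^k\,d\mu_X(t)\qquad(k\geq0).
\end{equation}

\citet{BV} construct $\mu_X$ from the self-adjointness of $A$ with respect to $\langle\cdot,\cdot\rangle$. Although they do not state it as a hypothesis, this property is equivalent to the unimodularity of $G$ (Subsection \ref{sub:spec}), which holds, for instance, for all Cayley graphs. On unimodular graphs our definition is theirs. On the remaining graphs we restore self-adjointness by letting $A$ in \eqref{eq:mom} be the weighted sum \eqref{eq:tilt}. Proposition \ref{prop:ex} shows that some such change is necessary.

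\begin{df}
For invariant processes $X$ and $Y$, the distance $\bar d_2(X,Y)$ is the infimum of $\|X'-Y'\|$ over the invariant pairs $(X',Y')$ with $X'\stackrel d=X$ and $Y'\stackrel d=Y$.
\end{df}

\subsection{Main results}
We prove the following statement, which is Theorem 2 of \citet{BV}.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite vertex-transitive graph, and let $\mu$ be a finite Borel measure on $\mathbb R$. These conditions are equivalent.
\begin{enumerate}[(i)]
\item $\mu\ll\nu$.
\item $\mu=\mu_X$ for a linear factor of i.i.d.\ process $X$.
\item $\mu=\mu_X$ for a factor of i.i.d.\ process $X$.
\item $\mu=\mu_X$ for a $\bar d_2$-limit $X$ of factor of i.i.d.\ processes.
\item $\mu=\mu_X$ for a $\bar d_2$-limit $X$ of invariant processes $X^{(n)}$ with $\mu_{X^{(n)}}\ll\nu$.
\end{enumerate}
\end{theorem}

Our approach is to bound one spectral measure by others on every Borel set, so that null sets can be read off at once.

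\begin{prop}\label{prop:comp}
Let $X$ and $Y$ be invariant processes.
\begin{enumerate}[(a)]
\item If the pair $(X,Y)$ is invariant, then $\mu_X\leq2\mu_Y+2\mu_{X-Y}$.
\item If $C=\sum_{v\in V}|\E(Y_oY_v)|$ is finite, then $\mu_Y\leq C\nu$.
\end{enumerate}
\end{prop}

These two inequalities replace the two main steps of the original proof, the only earlier proof of the whole theorem that we know. To pass to $\bar d_2$-limits, \citet[Proposition 9]{BV} bound the Hellinger distance of spectral measures by means of a variational formula over pairs of polynomials. They turn this into a total variation bound, and then use the completeness of $L^1(\nu)$. Part $(a)$ makes all of this unnecessary. To treat factors of finite radius, their Lemma 21 constructs a density in three stages: for polynomial covariance structures, for their $\ell^2$-limits, and then by orthogonal projection. Part $(b)$ takes the place of that lemma. From their argument we keep identity \eqref{eq:iso}, the construction for $(i)\Rightarrow(ii)$, and the approximation by factors of finite radius \citep[see also][]{L}. All three are proved below.

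The ideas behind Proposition \ref{prop:comp} are classical. Part $(a)$ is a standard inequality in spectral theory, and we use it as in the proof that the absolutely continuous vectors of a self-adjoint operator form a closed subspace \citep[cf.][Section X.1]{K}. Part $(b)$ is Schur's test for the covariance matrix. Its closest precedent in this subject is in \citet{BSV}, where the moments \eqref{eq:mom} of a finite radius factor on a tree are bounded in terms of random walk probabilities. That determines the spectral radius, but not the null sets; see \citet[Theorem 2.3]{H20} and \citet{BHT} for more general graphs. On Cayley graphs, $(iii)\Rightarrow(i)$ can also be deduced by decomposing the Koopman representation of the Bernoulli shift \citep{KT,LN}. We need no such decomposition.

\subsection{Nonunimodular graphs}
If the weights are omitted and \eqref{eq:mom} is taken as the definition of $\mu_X$ whenever it has a solution, then $(ii)\Rightarrow(i)$ is false in general.

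\begin{prop}\label{prop:ex}
On the grandparent graph there are a linear factor of i.i.d.\ process $X$ with $\|X\|=1$ and a number $\lambda$ with $\nu(\{\lambda\})=0$ such that $\sum_{u\sim v}X_u=\lambda X_v$ for all $v$. Thus, for the unweighted operator, \eqref{eq:mom} is solved by the point mass at $\lambda$, which is singular to $\nu$.
\end{prop}

\subsubsection*{Outline}
Section \ref{sec:prel} completes the definitions. Proposition \ref{prop:comp} is proved in Section \ref{sec:comp}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:non} gives the weights and the example; it is not needed for unimodular graphs.

\section{Preliminaries}\label{sec:prel}

We take $G$ to be connected. Remark \ref{rem:conn} removes this assumption.

\subsection{Factor of i.i.d.\ processes}\label{sub:fiid}
A {\it rule} is a measurable function $f:\mathbb R^V\to\mathbb R$ that is invariant under the automorphisms fixing $o$, and for which $f(Z)$ has mean $0$ and finite variance. It defines the factor of i.i.d.\ process
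\[X_v=f\big((Z_{\Phi(u)})_{u\in V}\big),\qquad\text{where }\Phi\in\Aut(G),\ \Phi(o)=v.\]
Any two factors of the same $Z$ form an invariant pair.

The factor is linear if $X_o=\sum_u\beta(u)Z_u$, where $\beta\in\ell^2(V)$ is invariant under the automorphisms fixing $o$. These functions $\beta$ form a closed subspace of $\ell^2(V)$, and $\|X\|=\|\beta\|_2$. Hence the linear factors of $Z$ form a Hilbert space. It contains $p(A)Z$ for every real polynomial $p$.

\subsection{Spectral measures}\label{sub:spec}
The graph is {\it unimodular} if the mass transport principle
\begin{equation}\label{eq:mtp}
\sum_{v\sim o}F(o,v)=\sum_{v\sim o}F(v,o)
\end{equation}
holds for every $\Aut(G)$-invariant real function $F$ on directed edges \citep[see][Section 8.2]{LP}. In this case, for all invariant pairs $(X,Y)$ and all $k\geq0$,
\begin{equation}\label{eq:A}
\|AX\|\leq d\|X\|,\quad\ \langle AX,Y\rangle=\langle X,AY\rangle,\quad\ \langle A^kZ,Z\rangle=\int t^k\,d\nu.
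\end{equation}
The first relation is the triangle inequality, the second is \eqref{eq:mtp} for $F(u,v)=\E(X_vY_u)$, and both sides of the third count closed walks. Conversely, for the linear factor $Y_v=\sum_{u\sim v}F(v,u)Z_u$, the equation $\langle AZ,Y\rangle=\langle Z,AY\rangle$ is exactly \eqref{eq:mtp}. So the unweighted operator is self-adjoint only on unimodular graphs. We check in Subsection \ref{sub:weights} that the weighted one satisfies \eqref{eq:A} on every graph.

By \eqref{eq:A}, the operator $A$ is self-adjoint, of norm at most $d$, on the completion of the space of processes $p(A)X$. The spectral theorem therefore provides a measure $\mu_X$ on $[-d,d]$ satisfying \eqref{eq:mom}. It is determined by its moments, so it depends only on the law of $X$, and $\mu_Z=\nu$. For every real polynomial $p$ we have
\begin{equation}\label{eq:iso}
\int p^2\,d\mu_X=\langle p(A)^2X,X\rangle=\|p(A)X\|^2.
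\end{equation}
In particular, the total mass of $\mu_X$ is $\|X\|^2$.

\section{Proof of Proposition \ref{prop:comp}}\label{sec:comp}

To prove $\sigma\leq\tau$ for finite measures on $[-d,d]$, it is enough to check that $\int p^2\,d\sigma\leq\int p^2\,d\tau$ for all real polynomials $p$. Indeed, every continuous $\varphi\geq0$ is a uniform limit of such squares, by Weierstrass' theorem applied to $\sqrt\varphi$. In view of \eqref{eq:iso}, we only have to compare norms.

$(a)$ Since $p(A)X=p(A)Y+p(A)(X-Y)$, we have
\[\|p(A)X\|^2\leq2\|p(A)Y\|^2+2\|p(A)(X-Y)\|^2.\]

$(b)$ Write $[p(A)Y]_o=\sum_va_vY_v$, a finite sum whose coefficients do not depend on the process. By invariance, $\sum_v|\E(Y_uY_v)|=C$ for every $u$. Hence
\begin{align*}
\|p(A)Y\|^2=\sum_{u,v}a_ua_v\,\E(Y_uY_v)&\leq\sum_{u,v}\frac{a_u^2+a_v^2}2\,|\E(Y_uY_v)|\\
&=C\sum_va_v^2=C\|p(A)Z\|^2.
\end{align*}
As $\mu_Z=\nu$, this is the required inequality.\qed

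\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

$(i)\Rightarrow(ii)$ Write $d\mu=h^2\,d\nu$, and choose polynomials $p_n\to h$ in $L^2(\nu)$. By \eqref{eq:iso}, the linear factors $p_n(A)Z$ form a Cauchy sequence, so they converge to a linear factor $X$. By \eqref{eq:A}, for every $k\geq0$,
\[\langle A^kX,X\rangle=\lim_n\,\langle A^kp_n(A)Z,p_n(A)Z\rangle=\lim_n\int t^kp_n^2\,d\nu=\int t^k\,d\mu.\]
Thus $\mu_X=\mu$.

\smallskip
$(ii)\Rightarrow(iii)\Rightarrow(iv)$ These hold by definition.

\smallskip
$(v)\Rightarrow(i)$ Let $\nu(B)=0$. For every invariant coupling of $X$ and $X^{(n)}$, Proposition \ref{prop:comp}$(a)$ gives
\[\mu_X(B)\leq2\mu_{X^{(n)}}(B)+2\mu_{X-X^{(n)}}(B)\leq0+2\|X-X^{(n)}\|^2.\]
Hence $\mu_X(B)\leq2\,\bar d_2(X,X^{(n)})^2\to0$.

\smallskip
$(iv)\Rightarrow(v)$ It suffices to show that $\mu_Y\ll\nu$ for every factor of i.i.d.\ process $Y$. Integrating the rule of $Y$ over the labels at distance more than $r$ from $o$ gives another rule. Its process $Y^{(r)}$ satisfies
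\[Y^{(r)}_o=\E\big(Y_o\mid Z_u:\mathrm{dist}(o,u)\leq r\big),\]
so $\bar d_2(Y,Y^{(r)})\leq\|Y-Y^{(r)}\|\to0$ by martingale convergence in $L^2$. If $\mathrm{dist}(o,v)>2r$, then $Y^{(r)}_o$ and $Y^{(r)}_v$ are independent and have mean $0$. Therefore Proposition \ref{prop:comp}$(b)$ applies, and $\mu_{Y^{(r)}}\ll\nu$. The implication $(v)\Rightarrow(i)$, proved above, now gives $\mu_Y\ll\nu$.\qed

\begin{remark}\label{rem:conn}
Connectedness was used only to know that $Y_o$ is a function of the labels in the component $K$ of $o$. This is true in any case, by the Hewitt--Savage argument. Let $g=Y_o-\E(Y_o\mid Z|_K)$, and let $g_S=\E(g\mid Z|_{K\cup S})$ for finite $S\subseteq V\setminus K$. Either the components are infinite or there are infinitely many of them, so some automorphism $\Phi$ fixes $K$ pointwise and has $\Phi(S)\cap S=\emptyset$. Then $g_S$ and $g_{\Phi(S)}$ are orthogonal, and they are equally far from $g$. Letting $S$ exhaust $V\setminus K$ gives $g=0$.
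\end{remark}

\section{Nonunimodular graphs}\label{sec:non}

\subsection{The weighted operator}\label{sub:weights}
Let $\Gamma_v$ be the stabilizer of $v$ in $\Aut(G)$. For $u$ and $v$ in the same component, the {\it modular function} is the ratio of orbit sizes $\Delta(u,v)=|\Gamma_vu|/|\Gamma_uv|$. It is $\Aut(G)$-invariant, and we use two standard facts about it \citep[Section 8.2]{LP}: the cocycle identity $\Delta(u,v)\Delta(v,w)=\Delta(u,w)$, and the general mass transport principle
\begin{equation}\label{eq:tmtp}
\sum_{v\sim o}F(o,v)=\sum_{v\sim o}F(v,o)\Delta(o,v),
\end{equation}
valid for every $\Aut(G)$-invariant real function $F$ on directed edges. We set
\begin{equation}\label{eq:tilt}
(AX)_v=\sum_{u\sim v}\Delta(v,u)^{1/2}X_u.
\end{equation}
On unimodular graphs $\Delta\equiv1$, so nothing changes there. Tilting by powers of $\Delta$ is a well-known device; see e.g.\ \citet{H19}.

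Let us verify the three relations in \eqref{eq:A}. Taking $F\equiv1$ in \eqref{eq:tmtp} gives $\sum_{v\sim o}\Delta(o,v)=d$. By the Cauchy--Schwarz inequality, $\sum_{v\sim o}\Delta(o,v)^{1/2}\leq d$, which implies the first relation. The second is \eqref{eq:tmtp} for $F(u,v)=\Delta(u,v)^{1/2}\,\E(X_vY_u)$. The third holds because the weights along a closed walk have product $1$, by the cocycle identity. Sections \ref{sec:comp} and \ref{sec:main} now apply word for word.

\subsection{The grandparent graph}
Fix an end of the $3$-regular tree. Each vertex $v$ has a parent $\pi v$, its neighbor towards the end; it also has two children and a sibling $\bar v$. The {\it grandparent graph} of \citet{T} is obtained by adding the edges $\{v,\pi^2v\}$. It is vertex-transitive of degree $8$.

Its automorphisms commute with $\pi$. Indeed, they preserve the tree, since tree edges lie in three triangles and added edges in one. Moreover, among the three tree neighbors of $v$, only $\pi v$ has a tree neighbor at distance $2$ from $v$ in the new graph.

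\begin{proof}[Proof of Proposition \ref{prop:ex}]
In this proof $A$ is the unweighted operator. For $n\geq0$ define a linear factor by
\[W^{(n)}_v=Z_{\pi^nv}-Z_{\overline{\pi^nv}}.\]
These processes are pairwise orthogonal and have norm $\sqrt2$. The values of $W^{(0)}$ at two siblings cancel. Hence, with the convention $W^{(-1)}=W^{(-2)}=0$, summing over the grandparent, the parent, the children and the grandchildren gives
\[AW^{(n)}=W^{(n+2)}+W^{(n+1)}+2W^{(n-1)}+4W^{(n-2)}\qquad(n\geq0).\]
For $\lambda\in\mathbb R$, define a sequence by $b_{-2}=b_{-1}=b_1=0$, $b_0=1$ and
\[b_{n-2}+b_{n-1}+2b_{n+1}+4b_{n+2}=\lambda b_n\qquad(n\geq0).\]
If $\sum b_n^2<\infty$, then $X=\sum_{n\geq0}b_nW^{(n)}$ is a nonzero linear factor with $AX=\lambda X$.

The characteristic polynomial of the recursion is $4z^4+2z^3-\lambda z^2+z+1$. For $\lambda=0$, a root with $|z|\geq1$ would satisfy $|2z^{-1}+z^{-3}+z^{-4}|=4$. Equality in the triangle inequality then forces $z=1$, which is not a root. So all roots lie in the open unit disc, and by continuity this remains true for $\lambda$ in an interval around $0$. For these $\lambda$ the sequence $(b_n)$ decays exponentially. Since $\nu$ has at most countably many atoms, we can choose such a $\lambda$ with $\nu(\{\lambda\})=0$, and then normalize $X$.
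\end{proof}

\end{document}
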